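# On the cohomology of integral ℓ-adic sheaves over general bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that integrality of ℓ-adic sheaves is preserved by the six operations on every noetherian scheme, whenever they produce constructible complexes, and by nearby cycles over every henselian valuation ring. We also bound the divisibility of the Frobenius eigenvalues, and the bounds for direct images are optimal.

## 1. Introduction

Let $\ell$ be a prime. All schemes are quasi-compact and quasi-separated, with $\ell$ invertible. For a field $k$ with algebraic closure $\bar k$, put $G_k=\mathrm{Aut}(\bar k/k)$.

Let $q>1$ be a power of a prime $p\ne\ell$. We call $\Phi\in G_k$ a *Frobenius element of norm $q$* if it stabilizes a valuation ring $W$ of $\bar k$ with residue field $\overline{\mathbb F}_p$, and acts on that residue field by $u\mapsto u^{1/q}$. The valuation may be trivial or have any rank. For a finite or local field these elements are the lifts of the positive powers of the geometric Frobenius. A constructible $\overline{\mathbb Q}_\ell$-sheaf $F$ on a scheme is *integral* if, at every point $x$, the Frobenius elements of $\kappa(x)$ have algebraic integers as eigenvalues on $F_{\bar x}$.

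Deligne proved that $Rf_!$ preserves integrality over a finite field [SGA7, XXI 5.2.2]. Deligne and Esnault [DE06] did so over the fraction field of an excellent henselian discrete valuation ring with finite residue field. For schemes of finite type over such a ring, Zheng [Zhe08] treated all six operations and nearby cycles, with bounds on the $q$-divisibility of the eigenvalues.

These authors test integrality at the closed points of the fibres. Lu and Zheng gave a valuative criterion on the same schemes [LZ19, 3.10], and our definition is modelled on it. They also obtained integrality results for the cohomology of varieties over henselian valued fields, by reduction to the discrete case [Kat19, Appendix]. A general ℓ-adic sheaf need not descend to a finitely generated subring, which obstructs such a reduction for arbitrary coefficients. For rigid spaces over local fields, see [LZ25] and [Wu26].

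Here we remove the hypotheses on the base from the main theorems of [Zhe08]:

* For $Rf_!$ the base is arbitrary.
* For $Rf_*$, $Rf^!$ and $R\mathcal Hom$ it is any noetherian scheme. We assume only that the result is constructible, which is automatic in the quasi-excellent case.
* For nearby cycles it is any henselian valuation ring.

We also show that integrality can still be tested at the expected points. Closed points suffice over any henselian valued field with finite residue field. Points with finite or local residue field suffice over a ring such as $\mathbb Z_p[[u_1,\dots,u_n]]$.

The statements on the six operations are in §2. In §3 we treat normal crossing divisors and curves, adapting the unipotent dévissage of [DE06] and [Zhe08]. The general proofs are in §4. Their main point is that the bounds hold for the stalks of a complex if and only if they hold for its local cohomology (4.4). This rests on Gabber's local uniformization. Test points and nearby cycles are the subject of §5.

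## 2. Integrality and the six operations

**2.1.** Let $\mathcal O$ be the ring of integers of a variable finite extension of $\mathbb Q_\ell$, with uniformizer $\lambda$. We write $D^b_c(X)$ for the category obtained from constructible $\mathcal O$-complexes [BS15, §6] by extending scalars to $\overline{\mathbb Q}_\ell$. A *sheaf* is an object concentrated in degree $0$. Operations and cohomology groups are computed on an $\mathcal O$-model modulo the powers of $\lambda$, followed by passage to the limit. On a noetherian scheme, every object has lisse cohomology along a finite stratification with irreducible strata.

We say that $Rf_*K$ *is constructible* if $Rf_*(K_0/\lambda)$ is bounded with constructible cohomology for some model $K_0$ of $K$. The same convention applies to $Rf^!$ and $R\mathcal Hom$. For morphisms of finite type these conditions always hold on quasi-excellent schemes [ILO14, XIII 1.1.1]. They also hold on schemes of finite type over a regular base of dimension $\le1$ [SGA4½, Th. finitude]. They can fail on other noetherian schemes [ILO14, XIX].

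**Definition 2.2.** Let $T=[a,b]$, with $a\in\mathbb Q\cup\{-\infty\}$ and $b\in\mathbb Q\cup\{+\infty\}$. An ℓ-adic representation of $G_k$ is *of type $T$* if $\alpha/q^a$ and $q^b/\alpha$ are integral over $\mathbb Z$ for every eigenvalue $\alpha$ of every Frobenius element, where $q$ is the norm of that element. A condition with an infinite exponent is omitted. A sheaf is of type $T$ at $x$ if $F_{\bar x}$ is, and of type $T$ if this holds at all points.

Thus $[r,+\infty]$ and $[-\infty,r]$ correspond to "$r$-entier" and "$r$-entier inverse" in [Zhe08]. Each type is stable under subquotients and extensions. Types add under tensor product, duality changes $T$ into $-T$, and the twist $(-m)$ changes $T$ into $T+m$.

**2.3.** For integers $i,n$, put
$$T\langle i,n\rangle=[\,a+\max(0,i-n),\ b+\min(i,n)\,],$$
$$T\{i,n\}=[\,a+\max(0,i+1-n),\ b+\min(i,n)\,].$$
Inclusion of types means the corresponding inequalities of endpoints. Both expressions increase with $n$. For $m\ge0$ we have $T\langle0,m\rangle=T$ and $T\langle2m,m\rangle=T+m$. The two operations commute, and
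$$\begin{gathered}
T\langle i,n\rangle\langle i',n'\rangle\subset T\langle i+i',n+n'\rangle,\qquad
T\langle i,n\rangle\{i',n'\}\subset T\{i+i',n+n'\},\\
T\{i,n\}\subset T\langle i,n\rangle\cap T\langle i+1,n\rangle .
\end{gathered}\tag{2.3.1}$$

On a noetherian scheme $X$, put $c(x)=\dim\mathcal O_{X,x}$. If $z$ specializes to $x$, put $c(x,z)=\dim\mathcal O_{\overline{\{z\}},x}$. For a morphism $f$ of finite type, let $t(x)$ be the transcendence degree of $\kappa(x)$ over $\kappa(f(x))$. Then
$$c(x,z)+t(x)\le c(f(x),f(z))+t(z),\tag{2.3.2}$$
with equality if the target is universally catenary [EGA IV, 5.6.5].

In the next five statements, $F$ is a sheaf of type $T=[a,b]$.

**Theorem 2.4.** *Let $f:X\to Y$ be separated and of finite presentation, with $F$ on $X$. Then $R^if_!F$ is of type $T\langle i,\dim X_y\rangle$ at each $y\in f(X)$.*

**Theorem 2.5.** *Let $f:X\to Y$ be a morphism of finite type of noetherian schemes, with $F$ on $X$. Suppose that $Rf_*F$ is constructible. For $y\in\overline{f(X)}$ put*
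$$d_f(y)=\max_x\bigl(t(x)+c(y,f(x))\bigr),$$
*where $x$ runs over the points whose image specializes to $y$. Then $R^if_*F$ is of type $T\langle i,d_f(y)\rangle$ at $y$. If $f$ is an open immersion and $y\notin X$, it is of type $T\{i,c(y)\}$ at $y$.*

**Theorem 2.6.** *Let $f:X\to Y$ be a separated morphism of finite type of noetherian schemes, with fibres of dimension $\le n$ and with $F$ on $Y$. Suppose that $Rf^!F$ is constructible. Then $R^if^!F$ is of type*
$$[\,a+\max(-n,i-d),\ b+\min(i+n,d)\,]$$
*at $x$, where $d=c(f(x))-t(x)$.*

Write $X_{(\bar x)}$ for the strict localization at $\bar x$, and $X^\circ_{(\bar x)}$ for the complement of its closed point. Put $H^i_{\bar x}(K)=H^i_{\bar x}(X_{(\bar x)},K)$.

Let $X$ be excellent with a dimension function $\delta$. Let $K_X\in D^b_c(X)$ have local cohomology $\overline{\mathbb Q}_\ell(\delta(x))[2\delta(x)]$ at every $x$. This is Gabber's normalization of the dualizing complex [ILO14, XVII]. Put $D_X=R\mathcal Hom(-,K_X)$.

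**Theorem 2.7.** *If $\delta\le n$ on $X$, then $\mathcal H^i(D_XF)$ is of type*
$$[\,-b+\max(-n,i+\delta(x)),\ -a+\min(i+n,-\delta(x))\,]$$
*at $x$.*

**Theorem 2.8.** *Let $X$ be noetherian and let $F'$ be a sheaf of type $T'$. If $R\mathcal Hom(F',F)$ is constructible, then $\mathcal Ext^i(F',F)$ is of type $(T-T')\langle i,c(x)\rangle$ at $x$.*

The hypothesis on $F$ can be checked at far fewer points than the definition suggests.

**Theorem 2.9.** *Let $X$ be of finite type over a scheme $S$, and let $F$ be any sheaf on $X$.*

(i) *If $F$ is of type $T$ at the points which are closed in their fibre, then $F$ is of type $T$.*

(ii) *Suppose $S=\operatorname{Spec}R$, where $R$ is an excellent henselian local ring with finite residue field. Then it suffices to test the points of* (i) *which lie over primes $\mathfrak p$ with $\dim R/\mathfrak p\le1$.*

(iii) *If $k$ is the fraction field of a henselian valuation ring with finite residue field, its Frobenius elements are the lifts of the positive powers of the geometric Frobenius.*

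The residue fields in (ii) are finite fields or local fields in the sense of [Zhe08]. At such a point one lift of Frobenius suffices [Del80, 1.7.4]. Our definition therefore agrees with that of [Zhe08] on the schemes considered there.

**Remarks 2.10.** (a) Over a field, $d_f\le\dim X$. By the usual spectral sequences, the four estimates for each operation in [Zhe08, 2.4–2.8] now hold over every henselian valued field with finite residue field, with integrality tested at closed points. This includes higher local fields, non-discrete valuations and non-excellent discrete valuations.

(b) The bounds in 2.4 and 2.5 are optimal. Let $E$ be an ordinary elliptic curve over $\mathbb F_q$, and let $v$ be a $p$-adic valuation with $v(q)=1$. For $0\le i\le2n$, the group $H^i(E^n)$ has eigenvalues of valuations $\max(0,i-n)$ and $\min(i,n)$. For the complement of the vertex in an affine cone over $E^{d-1}$, the Gysin sequence then shows that both endpoints of $[0,0]\{i,d\}$ are attained for $0\le i\le2d-1$.

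## 3. Normal crossing divisors and stable curves

**3.1.** We begin with four properties of Frobenius elements.

(a) If $k\subset k'$, a Frobenius element of $k'$ restricts to one of $k$ with the same norm. Hence all inverse images preserve types.

(b) If $\Phi$ has norm $q$, then $\Phi^m$ has norm $q^m$ for $m\ge1$. The condition of 2.2 holds for $\Phi$ if and only if it holds for $\Phi^m$. Some power of $\Phi$ fixes any given finite extension of $k$, so types can be checked after a finite extension. We shall freely replace $\Phi$ by a power.

(c) Suppose that $\sigma\in G_k$ stabilizes a valuation ring $W$ of $\bar k$ and acts on its residue field by a Frobenius element. Composing valuations shows that $\sigma$ is a Frobenius element of the same norm.

(d) In (c), $V=W^\sigma$ is a henselian valuation ring of the perfect field $\bar k^\sigma$, and its strict henselization is $W$. Indeed, $\mathrm{Gal}(\bar k/\bar k^\sigma)$ is procyclic and stabilizes $W$. Its image in the automorphism group of the residue field has $\widehat{\mathbb Z}$ as a quotient, so the inertia group is trivial. This applies in particular to a Frobenius element and its defining ring $W$, in which case $V$ has residue field $\mathbb F_q$.

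**Lemma 3.2.** *Let $A$ be a noetherian local domain with fraction field $E$ and residue field $k$. Let $\Phi$ be a Frobenius element of $k$. After replacing $\Phi$ by a power, there are a Frobenius element of $E$ of the same norm and an $A$-algebra map $A^{\rm sh}\to\bar E$ intertwining the two.*

*In particular, a lisse sheaf on an irreducible noetherian scheme is of type $T$ if it is so at the generic point.*

*Proof.* We first show, by induction on $\dim A$, that $A$ is dominated by a valuation ring of $E$ whose residue field $k_1$ is finite over $k$. This is clear in dimension $0$. Otherwise choose a prime $\mathfrak p$ of height one. By Krull–Akizuki, $A_{\mathfrak p}$ is dominated by a discrete valuation ring whose residue field $k_2$ is finite over $\kappa(\mathfrak p)$. Extend to $k_2$ the valuation obtained by induction for $A/\mathfrak p$, and compose the two valuations.

Extend the resulting valuation ring to a valuation ring $W$ of $\bar E$, and identify its residue field with $\bar k$. The decomposition group surjects onto $G_{k_1}$. So a power of $\Phi$ lifts to it, and the lift is a Frobenius element by 3.1(c). Since $W$ is strictly henselian, there is a unique local $A$-algebra map $A^{\rm sh}\to W$ compatible with the residue fields. It is equivariant by uniqueness.

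The last assertion follows because a lisse sheaf is constant on $\operatorname{Spec}A^{\rm sh}$. ∎

**3.3.** Call a lisse sheaf *small* if it has a lisse $\mathcal O$-lattice which is constant modulo $\ell^2$. A sheaf with a lisse lattice becomes small on a finite étale cover. It is a direct summand of the direct image of its pullback to that cover.

A *tube of rank $r$ and norm $q$* is a connected affine scheme $\Omega$, with an automorphism $\Phi$ of its ring, such that:

* the maximal pro-ℓ quotient $\Pi$ of $\pi_1(\Omega)$ is abelian;
* for every $\Lambda=\mathbb Z/\ell^h$, the groups $H^i(\Omega,\Lambda)$ are finite, they vanish for $i>r$, and $\Phi$ acts on them by $q^i$.

A *fixed point* is a geometric point $\xi:\operatorname{Spec}C\to\Omega$ together with an automorphism of $C$ compatible with $\Phi$.

**Lemma 3.4.** *Let $\Omega\to U$ be a $\Phi$-invariant morphism from a tube which has a fixed point $\xi$. Let $F$ be a small sheaf on $U$. The eigenvalues of $\Phi$ on $F_\xi$ do not depend on $\xi$. Every eigenvalue on $H^i(\Omega,F)$ is $q^i$ times one of them, and $H^i(\Omega,F)=0$ for $i>r$.*

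*Proof.* The monodromy representation $\rho$ at $\xi$ has pro-ℓ image, so it factors through $\Pi$. Since $\Phi$ acts on each $\mathrm{Hom}(\Pi,\Lambda)$ by $q$, every $\rho(\gamma)$ is conjugate to $\rho(\gamma)^q$. Its eigenvalues are therefore roots of unity. They are congruent to $1$ modulo $\ell^2$, so they equal $1$.

Thus the abelian group $\Pi$ acts unipotently. Taking successive invariants gives a finite $\Phi$-stable filtration of $F|\Omega$ with constant quotients $M_j$. For every fixed point $\xi$ we have equivariant isomorphisms
$$(M_j)_\xi=H^0(\Omega,M_j),\qquad H^i(\Omega,M_j)=H^0(\Omega,M_j)\otimes H^i(\Omega,\overline{\mathbb Q}_\ell).$$
The lemma follows. ∎

**Proposition 3.5.** *Let $X$ be regular noetherian, and let $j:U\to X$ be the complement of a strict normal crossing divisor with $r$ branches at $x$. Every Frobenius element of $\kappa(x)$ makes $\Omega=X_{(\bar x)}\times_XU$ a tube of rank $r$. If $F$ is small and of type $T$ on $U$, then $(R^ij_*F)_{\bar x}$ is of type $T+i$, and it vanishes for $i>c(x)$.*

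*Proof.* By Abhyankar's lemma, $\Pi=\mathbb Z_\ell(1)^r$ [SGA1, XIII 5.3]. By absolute purity, $H^i(\Omega,\Lambda)=\bigwedge^i(\Lambda(-1)^r)$ [ILO14, XVI 3.1.4]. So $\Omega$ is a tube of rank $r\le c(x)$. Lemma 3.2 for $\mathcal O_{X,x}$ gives a fixed point defined by a Frobenius element at a generic point of $U$. Apply 3.4. ∎

**3.6.** We shall use two known results.

**(D)** Let $Z$ be a separated scheme of finite type and dimension $\le1$ over a finite field. Let $F$ be of type $T$ at the closed points. Then the geometric cohomology group $H^i_c(Z,F)$ is of type $T\langle i,1\rangle$. If $j$ is an open immersion of $Z$ in a curve, then $j_*F$ is of type $[a,+\infty]$ at the closed points. This is due to Deligne [SGA7, XXI 5.2.2, 5.3, 5.4]; see also [Zhe08, 5.1].

**(C)** Let $W$ be a valuation ring with algebraically closed fraction field. Let $X$ be separated and of finite presentation over $W$, with generic fibre $j:X_\eta\to X$. Then $Rj_*$ preserves constructibility [HS23, 4.1].

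Now let $\Phi$ be a Frobenius element of a field $k$, with ring $W$. Let $U$ be a smooth, geometrically connected curve over $k$ with at least three geometric points at infinity. The moduli stack of stable pointed curves is proper over $\mathbb Z$ [Knu83], so $U_{\bar k}$ has a stable pointed model over $W$.

Replace $\Phi$ by a suitable power and $k$ by $\bar k^\Phi$. By 3.1(d) and finite presentation, the model descends to a stable pointed curve $(P,D)$ over $V=W^\Phi$, with $U=(P-D)_\eta$. For a closed point $z$ of the special fibre $P_s$, put
$$\Omega_z=P_{(\bar z)}\times_PU.$$
This is a $\bar k$-scheme, because $V^{\rm sh}=W$.

**Lemma 3.7.** *For a power of the Frobenius of $z$, the scheme $\Omega_z$ is a tube of rank $\le1$. If $W\ne\bar k$, it has a $\bar k$-point fixed by a further power.*

*Proof.* We claim that $H^0(\Omega_z,\Lambda)=\Lambda$, that $H^1$ is $0$ or $\Lambda(-1)$, and that the higher groups vanish. This also shows that $\Pi$ is procyclic.

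At a smooth point outside $D$, the claim is the local acyclicity of smooth morphisms. At a point of $D$, we remove one point from an acyclic Milnor fibre, and the Gysin sequence gives $H^1=\Lambda(-1)$.

At a node, $P$ is étale locally given by $uv=\varpi$ with $0\ne\varpi\in\mathfrak m_V$, after a finite étale extension of $V$. We may therefore compute on the projective conic $uv=\varpi w^2$, whose vanishing cycles are supported at the node. The geometric special fibre of this conic has cohomology $(\Lambda,0,\Lambda(-1)^2)$. The geometric generic fibre has cohomology $(\Lambda,0,\Lambda(-1))$, and specialization in degree $2$ is the sum. The exact sequence of vanishing cycles proves the claim.

Suppose $W\ne\bar k$. At a node take the $W$-point $u=v=\sqrt\varpi$. At a smooth point choose an étale coordinate $u$ vanishing at $\bar z$, which defines $D$ if $z\in D$, and give it a nonzero value in $\mathfrak m_W$. As $W$ is strictly henselian, we obtain a $W$-point of $P_{(\bar z)}$ whose generic point lies in $\Omega_z$. The corresponding point of $P$ is defined over a finite étale extension of $V$, so it is fixed by a power of Frobenius. ∎

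**Proposition 3.8.** *Let $U$ be separated, of finite type and of dimension $\le1$ over any field $k$. Let $F$ be of type $T$ at the closed points of $U$. Then:*

(i) *$H^i_c(U_{\bar k},F)$ is of type $T\langle i,1\rangle$;*

(ii) *$F$ is of type $T$ at the generic points as well.*

*Proof.* We treat one Frobenius element at a time. In (i) it is an element $\Phi$ of $G_k$, with ring $W$. In (ii) it is an element $\Phi'$ at a generic point $\xi$, with ring $W'$, and we let $(\Phi,W)$ be its restriction to $\bar k$.

We may take powers, replace $k$ by $\bar k^\Phi$, remove finitely many closed points, and pass to components of finite étale covers. For (i) this uses excision and the direct summand of 3.3. So we may assume that $F$ is small and that we are in the situation of 3.6.

(i) If $W=\bar k$, then $k$ is finite and (D) applies. Otherwise let $j:U\to P$ be the natural map, and put $G=(Rj_*F)|P_s$. This complex is constructible by (C). Its stalk at a closed point $z$ is $R\Gamma(\Omega_z,F)$.

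By 3.7 and 3.4, the sheaves $\mathcal H^0G$ and $\mathcal H^1G$ are of types $T$ and $T+1$ at the closed points. Proper base change gives an exact sequence
$$H^1(P_{\bar s},\mathcal H^0G)\to H^1(U_{\bar k},F)\to H^0(P_{\bar s},\mathcal H^1G).$$
By (D), the middle term is of type $[a,b+1]$. Also, $H^0(U_{\bar k},F)$ embeds in the stalk at a closed point, so it is of type $T$. Applying these facts to $F^\vee$ and using Poincaré duality gives (i).

(ii) By properness, the geometric generic point extends to a $\Phi'$-invariant morphism $\operatorname{Spec}W'\to P$. It sends the closed point to a closed point $z$ of $P_s$, and lifts equivariantly to $P_{(\bar z)}$. So $(\bar\xi,\Phi')$ is a fixed point of $\Omega_z$.

If $W\ne\bar k$, Lemma 3.7 gives a second fixed point over a closed point of $U$, and 3.4 concludes. If $W=\bar k$ and $z\in U$, use $\bar z$ as the second fixed point.

It remains to treat a point $z$ at infinity of a curve over a finite field. Let $N$ be the logarithm of a generator of $\Pi$ acting on $F_{\bar\xi}$. It is nilpotent, and $\Phi'N\Phi'^{-1}=q^{-1}N$. Hence every eigenvalue of $\Phi'$ on $F_{\bar\xi}$ is $q^m$ times an eigenvalue on $\ker N=(j_*F)_{\bar z}$, for some $m\ge0$. By (D), this proves the lower bound. Applying the lower bound to $F^\vee$ proves the upper bound. ∎

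## 4. Proof of 2.4 to 2.8

**4.1.** *Proof of 2.4.* By proper base change we may take $Y=\operatorname{Spec}k$. We argue by induction on $n=\dim X$. The case $n=0$ follows from 3.1(b).

For $n\ge1$, Noether normalization gives an open subset $U$ whose complement has dimension $<n$, and a morphism $g:U\to\mathbb A^1_k$ with fibres of dimension $\le n-1$. By induction, $R^mg_!F$ is of type $T\langle m,n-1\rangle$. The Leray spectral sequence, 3.8(i) and (2.3.1) prove the assertion for $U$. Excision and induction prove it for $X$. ∎

Poincaré duality gives the following consequence.

**(4.1.1)** If $Z$ is smooth, separated and of pure dimension $n$ over $k$, and $F$ is lisse of type $T$, then $H^i(Z_{\bar k},F)$ is of type $T\langle i,n\rangle$.

**4.2.** We recall two further results.

**(U)** Let $X$ be an integral quasi-excellent scheme and $U$ a dense open subset. There exist:

* a proper, surjective, generically finite morphism $g:X'\to X$ with $X'$ integral;
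* a finite open cover $(X'_\nu)$ of $X'$;
* $X$-morphisms $X'_\nu\to Y_\nu$, where each $Y_\nu$ is regular and integral, and is of finite type, dominant and generically finite over $X$.

These can be chosen so that the inverse image of $U$ in $Y_\nu$ is the complement of a strict normal crossing divisor. This is Gabber's weak local uniformization [ILO14, VII 1.1], combined with the standard form of coverings for the alteration topology [ILO14, II 3.2.1].

**(F)** Let $A\to B$ be a map of noetherian rings, henselian along $I$ and $IB$ respectively, which induces an isomorphism of $I$-adic completions. Then pullback from $\operatorname{Spec}A-V(I)$ to $\operatorname{Spec}B-V(IB)$ is an isomorphism on the cohomology of torsion sheaves. This is the theorem of Fujiwara and Gabber [Fuj95, 6.6.4].

Let $X$ be of finite type over a noetherian local ring $A$, and let $\iota$ be the inclusion of the closed fibre. Applying (F) to strict local rings shows that $R\iota^!$ commutes with base change to the excellent ring $\widehat A$. So $R\iota^!$ preserves constructibility. In particular, on any noetherian scheme the groups $H^i_{\bar x}(K)$ and $H^i(X^\circ_{(\bar x)},K)$ are finite-dimensional for $K\in D^b_c(X)$.

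The use of (U) in the next proof is inspired by Gabber's proof of his finiteness theorem [ILO14, XIII].

**Proposition 4.3.** *Let $j:U\to X$ be an open immersion of quasi-excellent schemes. Let $x\in X-U$ satisfy $c(x)\le d$, and let $F$ be a sheaf of type $T$ on $U$. Then $(R^ij_*F)_{\bar x}$ is of type $T\{i,d\}$.*

*Proof.* We use induction on $d$. For $d=0$ the stalk is zero, so let $d\ge1$. We may assume that $X$ is local with closed point $x$. In this proof, the cohomology of an $X$-scheme is always taken after base change to $X_{(\bar x)}$. Thus the group to be bounded is $H^i(U,F)$.

*Step 1. If $Z\subset U$ is closed and nowhere dense, then $H^i_Z(U,F)$ is of type $T\{i,d\}$.*

Let $\iota:Z\to U$ and $u:U-Z\to U$ be the inclusions. Stratify $Z$ so that the sheaves $R^m\iota^!F$ are lisse on the strata. Let $Z'$ be a stratum, with generic point $z$. Then $1\le c(z)<d$ and $c(x,z)\le d-c(z)$.

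For $m=0$, the stalk $(R^m\iota^!F)_{\bar z}$ is contained in $F_{\bar z}$. For $m\ge1$ it is a quotient of $(R^{m-1}u_*F)_{\bar z}$. By induction and (2.3.1), it is of type $T\langle m,c(z)\rangle$ in both cases. By 3.2 this holds on all of $Z'$.

Extend $(R^m\iota^!F)|Z'$ by zero to $\overline{\{z\}}\cap U$, and apply the induction hypothesis on $\overline{\{z\}}$. The cohomology of this sheaf in degree $i-m$ is of type
$$T\langle m,c(z)\rangle\{i-m,d-c(z)\}\subset T\{i,d\}.$$
The complex $R\iota^!F$ is an iterated extension of these sheaves, placed in their degrees $m$. This proves Step 1.

*Step 2. Reductions.*

By Step 1, restriction from $H^i(U,F)$ to the cohomology of a dense open subset has kernel of type $T\{i,d\}$. We may therefore shrink $U$ and treat its components separately. So assume that $X$ is integral, that $U$ is normal, and that $F$ has a lisse lattice.

The normalization of $X$ in a finite étale cover of $U$ is finite over $X$. Passing to such a normalization and localizing at the points above $x$, we may assume that $F$ is small.

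*Step 3. Uniformization.*

Apply (U). Let $j':g^{-1}U\to X'$ be the inclusion, and put $G=(Rj'_*g^*F)|X'_x$. Stratify $X'_x$ so that $G$ has lisse cohomology on the strata, and let $\Sigma$ be the union of the strata of dimension $0$. Using proper base change, consider
$$H^i(U,F)\xrightarrow{\ \alpha\ }H^i(g^{-1}U,F)=H^i(X'_{\bar x},G)\xrightarrow{\ \beta\ }\bigoplus_{\bar z\in\Sigma(\bar x)}(\mathcal H^iG)_{\bar z}.$$
It suffices to show that $\ker\alpha$, $\ker\beta$ and $\operatorname{im}(\beta\alpha)$ are of type $T\{i,d\}$.

The morphism $g$ is finite and flat over a dense open subset $U_1\subset U$. The trace map shows that $H^i(U_1,F)\to H^i(g^{-1}U_1,F)$ is injective. So $\ker\alpha$ lies in the kernel of restriction to $U_1$, and Step 1 applies.

The group $\ker\beta$ is a quotient of $H^i_c((X'_x-\Sigma)_{\bar x},G)$. Consider a stratum of dimension $t\ge1$, with generic point $z$. By (2.3.2), $\dim\mathcal O_{X',z}\le d-t$. By induction and 3.2, $\mathcal H^mG$ is of type $T\{m,d-t\}$ on this stratum. By 2.4, its compactly supported cohomology in degree $i-m$ is of type
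$$T\{m,d-t\}\langle i-m,t\rangle\subset T\{i,d\}.$$
This bounds $\ker\beta$.

Finally let $z\in\Sigma$. Choose $\nu$ with $z\in X'_\nu$, and let $y$ be the image of $z$ in $Y_\nu$. The extensions $\kappa(x)\subset\kappa(y)\subset\kappa(z)$ are finite, and $c(y)\le d$ by (2.3.2). The $\bar z$-component of $\beta\alpha$ factors $G_{\kappa(z)}$-equivariantly through
$$H^i\bigl((Y_\nu)_{(\bar y)}\times_XU,\ F\bigr).$$
By 3.5, this group is of type $T+i$ and vanishes unless $0\le i\le d$. In that range $T+i\subset T\{i,d\}$, because $d\ge1$. We conclude by 3.1(b). ∎

Call $e:X\to\mathbb Z$ a *height function* if $e(z)+c(x,z)\le e(x)$ whenever $z$ specializes to $x$. The function $c$ is one.

**Theorem 4.4.** *Let $X$ be any noetherian scheme, let $e$ be a height function, and let $K\in D^b_c(X)$. The following are equivalent:*

(a) *$(\mathcal H^iK)_{\bar x}$ is of type $T\langle i,e(x)\rangle$ for all $x$ and $i$;*

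(b) *$H^i_{\bar x}(K)$ is of type $T\langle i,e(x)\rangle$ for all $x$ and $i$.*

*They imply that $H^i(X^\circ_{(\bar x)},K)$ is of type $T\{i,e(x)\}$.*

*Proof.* We first prove the last assertion at $x$, assuming (a) only at the proper generizations of $x$. We may take $X$ local with closed point $x$.

On $X-\{x\}$, the complex $K$ is an iterated extension of complexes $u_!L[-m]$. Here $u$ is the inclusion of an irreducible stratum, and $L=u^*\mathcal H^mK$ is lisse. If $z$ is the generic point of the stratum, then $L$ is of type $T\langle m,e(z)\rangle$ by 3.2.

By (F), we may compute the cohomology of $u_!L$ after pullback to the completion of $\mathcal O_{\overline{\{z\}},x}$. This ring is excellent of dimension $c(x,z)$, and pullback preserves types. By 4.3, $H^{i-m}(X^\circ_{(\bar x)},u_!L)$ is of type
$$T\langle m,e(z)\rangle\{i-m,c(x,z)\}\subset T\{i,e(x)\},$$
as required.

Now consider the exact sequence
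$$H^{i-1}(X^\circ_{(\bar x)},K)\to H^i_{\bar x}(K)\to(\mathcal H^iK)_{\bar x}\to H^i(X^\circ_{(\bar x)},K).$$
Under the same assumption, both outer terms are of type $T\langle i,e(x)\rangle$ by (2.3.1). So (a) and (b) are equivalent at $x$. Induction on $c(x)$ finishes the proof. ∎

A sheaf of type $T$ satisfies (a) with $e=c$. This gives the following.

**Corollary 4.5.** *Let $F$ be a sheaf of type $T$ on a noetherian scheme. Then $H^i_{\bar x}(F)$ is of type $T\langle i,c(x)\rangle$, and $H^i(X^\circ_{(\bar x)},F)$ is of type $T\{i,c(x)\}$.*

For example, let $A$ be any noetherian local ring of dimension $d$ with residue field $\mathbb F_q$. The Frobenius eigenvalues on the $i$-th ℓ-adic cohomology group of the punctured spectrum of $A^{\rm sh}$ are algebraic integers. They are divisible by $q^{\max(0,i+1-d)}$ and they divide $q^{\min(i,d)}$.

**4.6.** *Proof of 2.5.* Replace $Y$ by the schematic image of $f$. Then $d_f$ is a height function on $Y$. By (2.3.2), $c(z)+t(z)\le d_f(f(z))$ for all $z\in X$. We verify condition (b) of 4.4 for $Rf_*F$ and $d_f$.

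Localize $Y$ at $y$. Let $\iota:X_y\to X$ be the closed fibre, and put $K=R\iota^!F$, which is constructible by 4.2. Then
$$H^i_{\bar y}(Rf_*F)=H^i(X_{\bar y},K),\qquad H^m_{\bar z}(K)=H^m_{\bar z}(F)\quad(z\in X_y).$$
Extending scalars on $X_y$ to the perfect closure of $\kappa(y)$ changes neither the cohomology nor the Frobenius elements. By noetherian induction we can then choose a stratification by smooth irreducible affine schemes $u:Z\to X_y$ such that the sheaves $R^mu^!K$ are lisse. The complex $R\Gamma(X_{\bar y},K)$ is an iterated extension of the complexes $R\Gamma(Z_{\bar y},Ru^!K)$.

The stalk of $R^mu^!K$ at the generic point $z$ of $Z$ is $H^m_{\bar z}(F)$. By 4.5 and 3.2, this sheaf is of type $T\langle m,c(z)\rangle$. By (4.1.1), $H^{i-m}(Z_{\bar y},R^mu^!K)$ is of type
$$T\langle m,c(z)\rangle\langle i-m,t(z)\rangle\subset T\langle i,d_f(y)\rangle .$$
This proves (b), and 4.4 gives the first assertion.

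If $f$ is an open immersion and $y\notin X$, then $d_f(y)\le c(y)$ and $(R^if_*F)_{\bar y}=H^i(Y^\circ_{(\bar y)},Rf_*F)$. The last assertion of 4.4 applies. ∎

**4.7.** *Proof of 2.6.* Let $x\in X$, $y=f(x)$ and $t=t(x)$. Up to universal homeomorphism, the closure of $x$ in $X_y$ is generically smooth of dimension $t$. Transitivity of the exceptional inverse image therefore gives
$$H^i_{\bar x}(Rf^!F)=H^{i+2t}_{\bar y}(F)(t).$$

Put $K=Rf^!F(-n)[-2n]$ and $e(x)=n+c(y)-t$. By (2.3.2), $e$ is a height function. With $m=n-t\ge0$, we have $H^i_{\bar x}(K)=H^{i-2m}_{\bar y}(F)(-m)$. By 4.5, this is of type
$$T\langle i-2m,c(y)\rangle\langle2m,m\rangle\subset T\langle i,e(x)\rangle .$$
By 4.4, $R^if^!F=(\mathcal H^{i+2n}K)(n)$ is of type $T\langle i+2n,e(x)\rangle-n$ at $x$. This is the stated interval. ∎

**4.8.** *Proof of 2.7 and 2.8.* For a sheaf $F'$ and $L\in D^b_c(X)$, adjunction gives
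$$H^i_{\bar x}\bigl(R\mathcal Hom(F',L)\bigr)=\mathrm{Hom}\bigl(F'_{\bar x},H^i_{\bar x}(L)\bigr).$$
Theorem 2.8 follows from this formula, 4.5, and 4.4 with $e=c$.

For 2.7, take the height function $e=n-\delta\ge0$ and put $K=D_XF(-n)[-2n]$. The local cohomology of $K$ at $x$ is $F_{\bar x}^\vee(-e(x))$, placed in degree $2e(x)$. It is of type $(-T)\langle2e(x),e(x)\rangle$. By 4.4, $\mathcal H^i(D_XF)$ is of type $(-T)\langle i+2n,e(x)\rangle-n$ at $x$. This is the stated interval. ∎

## 5. Test points and nearby cycles

The first lemma is a variant of the classical uniqueness properties of henselian valuations.

**Lemma 5.1.** *Let $R$ be a henselian local ring with finite residue field, and let $R\to k$ be a map to a field. If $\Phi$ is a Frobenius element of $k$ with ring $W$, then $R$ maps into $W$ by a local homomorphism.*

*Proof.* Let $V=W^\Phi$, with residue field $\mathbb F_q$. Suppose that the image of some $m\in\mathfrak m_R$ is not in $\mathfrak m_V$. Put $w=m^{q-1}$ if that image is a unit of $V$, and $w=m/(1+m)$ otherwise. Then $w\in\mathfrak m_R$, and $w$ maps into $1+\mathfrak m_V$.

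By Hensel's lemma, $u^q-u+w$ has a root in $R$. The image of this root is integral over $V$, so it lies in $V$. It reduces to a root of $u^q-u+1$ in $\mathbb F_q$, which is impossible.

Hence $\mathfrak m_R$ maps into $\mathfrak m_V$. Every unit of $R$ has a power in $1+\mathfrak m_R$, so it maps to a unit of $V$. ∎

**5.2.** *Proof of 2.9.* Assertion (iii) follows from 5.1, since a henselian valuation extends uniquely to $\bar k$.

(i) Let $x$ lie over $s\in S$. We use induction on the transcendence degree $t$ of $\kappa(x)/\kappa(s)$, the case $t=0$ being the hypothesis. For $t\ge1$, choose a dominant morphism to $\mathbb A^{t-1}_s$ from an affine open subset of the closure of $x$ in $X_s$. Its generic fibre is a curve with generic point $x$, whose closed points have transcendence degree $t-1$ over $s$. Apply 3.8(ii).

(ii) By (i), we need only treat a point $x$ closed in its fibre and lying over a prime $\mathfrak p$ with $\dim R/\mathfrak p\ge2$. Let $E$ be a finite extension of $\kappa(x)$, and let $B$ be the normalization of $R/\mathfrak p$ in $E$. It is an excellent henselian local domain, finite over $R$. For $E$ large enough, $\operatorname{Spec}E\to X$ extends to a dense open subset $U\subset\operatorname{Spec}B$ which omits the closed point and on which $F$ is small.

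Let $\Phi$ be a Frobenius element of $E$, with ring $W$. By 5.1, $W$ dominates $B$. Apply (U) to $U\subset\operatorname{Spec}B$. Embed the function field of $X'$ in $\bar E$, and replace $\Phi$ by a power which fixes it. The valuative criterion of properness gives a $\Phi$-invariant morphism $\operatorname{Spec}W\to X'$. It factors through some $X'_\nu$, and so gives a $\Phi$-invariant morphism to $Y_\nu$.

The image $y\in Y_\nu$ of the closed point has finite residue field and lies over the closed point of $\operatorname{Spec}B$. Thus $(\bar E,\Phi)$ is a fixed point of the tube $\Omega$ of 3.5 at $y$.

We construct a second fixed point. Choose regular parameters $u_1,\dots,u_n$ at $y$ which include equations for the branches of the divisor. Let $z$ be the generic point of the regular curve $u_1=\dots=u_n$ in $\operatorname{Spec}\mathcal O_{Y_\nu,y}$. It lies over a point $\mathfrak q\in U$. Since $B$ is universally catenary, (2.3.2) gives
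$$1=\dim B/\mathfrak q+t(z).$$
Hence $\dim B/\mathfrak q=1$, and the image of $\mathfrak q$ in $X$ is one of the test points. So $F$ is of type $T$ at $z$. Lemma 3.2 for this curve gives a fixed point of $\Omega$ defined by a Frobenius element of $\kappa(z)$. We conclude by 3.4. ∎

**Remark 5.3.** Let $X$ be of finite type over $\mathbb Z[1/\ell]$. By 2.9(i), integrality is tested at the closed points of $X$, and at the finite places prime to $\ell$ of the closed points of $X_{\mathbb Q}$.

The second family of conditions is forced by stability. A closed point of $X_{\mathbb Q}$ extends to a morphism $\operatorname{Spec}\mathcal O_E[1/N\ell]\to X$, for some number field $E$. After enlarging $E$, inertia at the places prime to $\ell$ acts unipotently. The last argument of 3.8 then shows that integrality of $j_*F$ at such a place implies integrality of all Frobenius eigenvalues there.

Our integral sheaves thus form the largest class which is stable under inverse images and $j_*$ and whose members are integral at closed points. Whether this class contains every sheaf integral at closed points reduces to a question on Galois representations of number fields. We do not settle that question.

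**5.4.** Let $V$ be any henselian valuation ring, with generic point $\eta$ and closed point $s$. Let $\bar V$ be its normalization in $\overline{\kappa(\eta)}$. For $X$ of finite type over $V$ and a sheaf $F$ on $X_\eta$, put
$$R\Psi F=(R\bar j_*F)|X_{\bar s},\qquad \bar j:X_{\bar\eta}\to X_{\bar V}.$$
This complex is constructible by (C). Its stalk over $x\in X_s$ carries an action of $G_{\kappa(x)}\times_{G_{\kappa(s)}}G_{\kappa(\eta)}$. We define types as in 2.2, using all pairs $(\Phi,\sigma)$ whose first component is a Frobenius element. In the situation of [Zhe08, 5.2], these include the lifts of Frobenius used there.

**Theorem 5.5.** *If $F$ is of type $[a,b]$, then $R^i\Psi F$ is of type $[a,b+i]$.*

The induction below follows Deligne's proof of constructibility [SGA4½, Th. finitude], which is used over valuation rings in [HS23].

*Proof.* We use induction on the dimension of the support of $F$, for all $V$ at once, starting from $F=0$. The question is local on $X$. Embedding an affine open subset in projective space and extending by zero, we may take $X=\mathbb P^N_V$.

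Given a pair $(\Phi,\sigma)$, replace $V$ by $\bar V^\sigma$. By 3.1(d), we now have $V^{\rm sh}=\bar V$. So $R\Psi F$ is the pullback of
$$G=(Rj_*F)|X_s\in D^b_c(X_s),\qquad j:X_\eta\to X.$$
Call a complex *good* if its cohomology in each degree $i$ is of type $[a,b+i]$. It suffices to show that $G$ is good.

*Non-closed points.* Let $x\in X_s$ be a non-closed point. On a neighbourhood of $x$, choose a morphism to $\mathbb A^1_V$ which sends $x$ to the generic point of $\mathbb A^1_s$. Let $V'$ be the henselization of $\mathbb A^1_V$ at that point, and let $X'$ be the base change of the neighbourhood to $V'$.

The ring $V'$ is a valuation ring with the same value group as $V$. Hence $V'\otimes_V\kappa(\eta)$ is its fraction field. This value group is divisible, so the inertia group $I$ of $V'$ is wild, and in particular has order prime to $\ell$. The Hochschild–Serre spectral sequence gives
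$$(\mathcal H^iG)_{\bar x}=\bigl((R^i\Psi_{X'/V'}F)_{\bar x}\bigr)^I.$$
Every Frobenius element at $x$ can be completed to a pair for $X'/V'$. The support of $F$ has smaller dimension on the generic fibre of $X'$. By induction, $G$ is good at $x$.

*Closed points.* By stratification and 3.2, $G$ is good outside a finite set $\Sigma$ of closed points. Let $u:U=X_s-\Sigma\to X_s$ be the inclusion. By 2.5, both $R\Gamma(U_{\bar s},G)$ and $Ru_*u^*G$ are good. By proper base change, 2.4 and 3.1(c), so is $R\Gamma(X_{\bar s},G)=R\Gamma(X_{\bar\eta},F)$. The exact sequence
$$H^{i-1}(U_{\bar s},G)\to\bigoplus_{\bar x\in\Sigma(\bar s)}H^i_{\bar x}(G)\to H^i(X_{\bar s},G)$$
shows that $H^i_{\bar x}(G)$ is of type $[a,b+i]$ for $x\in\Sigma$. The exact sequence
$$H^i_{\bar x}(G)\to(\mathcal H^iG)_{\bar x}\to\mathcal H^i(Ru_*u^*G)_{\bar x}$$
then gives the same bound for the stalks. ∎

**Variant 5.6.** Let $f:X\to S$ be of finite type, with $S$ noetherian of any dimension, and let $F$ be of type $[a,b]$ on $X$. Apply Orgogozo's theorems [Org06, 2.1, 8.1] to the reduction modulo $\lambda$ of a model of $F$. After a modification of $S$, the complex $R\Psi_fF$ on the vanishing topos is constructible and commutes with every base change.

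For any morphism $\operatorname{Spec}V\to S$ with $V$ a henselian valuation ring, its restriction to the slice $X_s\times_s\eta$ is then the complex of 5.4. So $R^i\Psi_fF$ is of type $[a,b+i]$ on all these slices. Every point of the vanishing topos lies on one of them.
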